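\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Anharmonic hydrodynamic fields in a fluctuating environment:\\
a nonperturbative momentum gap and the isochoric heat capacity of simple liquids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the momentum gap of shear waves and the decreasing isochoric heat
capacity of a simple liquid from one Hamiltonian. We first solve exactly a
recent model of free phonons coupled to additive noise. Its propagator has no
gap, and its heat capacity never falls below the Debye value. We then consider
classical anharmonic shear fields, with a white noise acting on the strain. For
every stiffening cage potential, at any temperature, coupling and volume, we
prove that the velocity spectrum differs from a renormalized Maxwell line shape
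by a relative error of at most $(\omega\tau)^2/5$. This establishes a gap $k_g$
and fixes it within $2.4\%$, with no small parameter. The heat capacity per atom
satisfies $2<c_V\le3$. For exponential repulsion it is given in closed form and
decreases strictly from $3$ to $2$. Finally, between any two temperatures,
$\int(3-c_V)\,d\ln T$ and the change of $2\ln(\eta k_g)$, where $\eta$ is the
viscosity, differ by less than $0.4$.
\end{abstract}

\maketitle

\section{Introduction}

A simple liquid differs from a harmonic solid in two well-known ways. Its shear
waves propagate only above a threshold wave number, the $k$-gap. Its isochoric
heat capacity per atom, $c_V$, decreases on heating, from about $3$ to about
$2$. Here we prove both properties in a strongly anharmonic field model, and we
obtain an inequality that connects them.

The usual account of the gap is due to Maxwell and Frenkel \cite{frenkel}. A
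stress that relaxes in a time $\eta/G_\infty$, where $\eta$ is the viscosity and
$G_\infty$ the instantaneous shear modulus, leads to a telegraph equation for
shear waves. The gap is seen in molecular dynamics \cite{yang}, and it has been
recovered in dissipative and symmetry-based field theories \cite{gms,blz}. These
derivations use linear equations for the slow fields. Generalized hydrodynamics
starts from exact equations, but closes them with an assumed memory function
\cite{hansen}. General bounds on memory functions are known \cite{zhu}, but they
do not locate a gap.

For the heat capacity, the phonon theory of liquids removes the potential energy
of the shear modes below the Frenkel frequency \cite{tra,bbt}. Its refinement by
Liu and Baggioli treats these modes as overdamped and agrees well with data
\cite{liu}. Instantaneous normal modes provide another description \cite{inm}.
In these theories the counting of modes is a postulate, and the temperature
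dependence of the spectrum is an input. Stishov attributes the decrease of $c_V$
instead to the temperature dependence of the collision diameter \cite{stishov}.
A universal dependence of $c_V$ on the gap was proposed in Ref.~\cite{kry} and
disputed in Ref.~\cite{bryk}. Recently, the transverse sound speed was found to
be approximately a function of the excess entropy \cite{khrapak}.

De Freitas, Sobrero, Macedo and Svaiter \cite{src} proposed to obtain the gap
and the heat capacity together, by coupling free phonons to an additive noise.
They expand the averaged free energy in moments of the partition function,
identify a gapped field in each moment, and evaluate a truncated series for the
heat capacity. Their program raises two questions. (i) Can a white noise produce
a gap in the physical correlation function of an interacting field, when there
is no small parameter? (ii) Does the same Hamiltonian give a decreasing heat
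capacity, and how is it related to the gap?

We answer both for a class of classical lattice fields. The main results are the
bound (\ref{line}) on the spectrum, the location (\ref{gap}) of the gap, the
heat capacity (\ref{range}) and (\ref{bessel}), and the relation (\ref{main}).
To our knowledge, this is the first proof of a $k$-gap in a nonlinear many-body
model that is uniform in the coupling and in the volume. The results concern the
model, and we make no comparison with data.

In Sec.~\ref{s:free} we solve the model of Ref.~\cite{src}. In
Sec.~\ref{s:model} we introduce the anharmonic fields. Their two-point function
is studied in Sec.~\ref{s:two}, the gap in Sec.~\ref{s:gap} and the heat
capacity in Sec.~\ref{s:heat}. Section~\ref{s:end} contains our conclusions.
Appendix~\ref{a:gen} treats the generator of the dynamics, and
Appendix~\ref{a:delta} estimates the constant that controls the anharmonicity.
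We set $\hbar=k_B=1$ and $\beta=1/T$.

\section{The harmonic fields in the presence of additive noise}\label{s:free}

Consider one branch of the quantum model of Ref.~\cite{src}, in imaginary time
and with unit sound speed. We use a finite box and a Debye cutoff, and we remove
the spatial zero mode. With $\Box_E$ the positive Euclidean wave operator,
\begin{equation}
Z(j,h)=\int\mathcal D\varphi\,
e^{-\frac12(\varphi,\Box_E\varphi)+(j+h,\varphi)},
\end{equation}
where $h$ is a Gaussian white noise of strength $\sigma^2$. Completing the
square gives $\ln Z=\ln Z_0+\frac12(j+h,\Box_E^{-1}(j+h))$. Hence
\begin{equation}
\mathbb E\ln Z=\ln Z_0+\tfrac12(j,\Box_E^{-1}j)
+\tfrac12\sigma^2\operatorname{Tr}\Box_E^{-1}.
\label{quench}
\end{equation}
The connected propagator is $\Box_E^{-1}$ for every $\sigma$, so it has no gap.
The Matsubara sum gives
$\operatorname{Tr}\Box_E^{-1}=\sum_{\mathbf p}x_p\coth x_p/p^2$, with
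$x_p=\beta p/2$. Applying $\beta^2\partial_\beta^2$ at $j=0$, we find the exact
heat capacity of the branch,
\begin{equation}
C_V=\sum_{\mathbf p}\frac{x_p^2}{\sinh^2x_p}
\Big[1+\frac{\sigma^2}{p^2}\big(x_p\coth x_p-1\big)\Big].
\end{equation}
It is never below the Debye value, and it tends to the Dulong--Petit value as
$T\to\infty$.

The gapped operators of Ref.~\cite{src} appear in the moments
$\mathbb EZ^n=Z_0^n\det(1-n\sigma^2\Box_E^{-1})^{-1/2}$. This formula holds
only if $n\sigma^2<p^2$ for all modes. Otherwise the moment is infinite. The
modes omitted in Ref.~\cite{src} are those that cause the divergence, and no
trace of them is left in Eq.~(\ref{quench}).

The obstruction is not special to this noise. Suppose that, for each state $h$
of a classical environment, the energy is $E(h)$ plus a positive definite
quadratic form in $6N$ suitably shifted variables, with coefficients independent
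of $T$. Then $Z(h)\propto T^{3N}e^{-\beta E(h)}$. A quenched average gives
$c_V=3$. An annealed average gives $c_V\ge3$, because the logarithm of a
positive mixture of exponentials is convex in $\beta$. To obtain $c_V<3$ we must
give up the harmonic energy.

\section{The anharmonic shear fields in a fluctuating environment}\label{s:model}

We take a periodic lattice of $N$ cells of unit volume, each containing one atom
of mass $\rho$. As in Ref.~\cite{src}, the three polarizations are decoupled.
The longitudinal branch is harmonic. Each transverse branch has velocities
$v\in\mathbb R^m$, elastic strains $\gamma\in\mathbb R^n$ and energy
\begin{equation}
H=\tfrac12\rho|v|^2+U(\gamma).
\end{equation}
Let $D$ be a real injective $n\times m$ matrix, which maps velocities to strain
rates. The equations of motion are
\begin{align}
\rho\,\dot v&=-D^{T}\nabla_\gamma U,\nonumber\\
\dot\gamma&=Dv-\eta^{-1}\nabla_\gamma U+h,\label{eom}
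\end{align}
with
\begin{equation}
\mathbb E\,h_i(t)h_j(t')=\frac{2T}{\eta}\,\delta_{ij}\,\delta(t-t').
\end{equation}
The noise is additive and delta-correlated. It acts on the strain, and
represents the rearrangements of the cage around each atom. The accompanying
drift makes the Gibbs measure $\mu\propto e^{-\beta H}$ stationary. We denote
averages in $\mu$ by $\av{\cdot}$. The constant $\eta>0$ may depend on $T$ in
any way, while $H$ does not depend on $T$.

For the liquid we choose $D=(-\Delta)^{1/2}$, with $\Delta$ the lattice
Laplacian, acting on velocities with zero total momentum. Then $n=N$ and
$m=N-1$, as in Debye's counting. For $U=G_0|\gamma|^2/2$ and $\eta=\infty$ we
recover free phonons. At finite $\eta$ the harmonic model is the Maxwell--Frenkel
theory with thermal noise. Nonlinear viscoelastic equations with thermal noise
have been formulated before \cite{hutter}. Our aim is to control their spectrum.

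We call $U$ \emph{admissible} if it is smooth and even, $U(0)=0$, and
\begin{equation}
U''\ge G_0>0,\qquad |\nabla_\gamma U|+\|U''\|\le K(1+U),
\label{adm}
\end{equation}
where $U''$ is the Hessian. The constant $K$ is arbitrary and enters none of our
bounds. The main case is the \emph{cage model}, an admissible energy of the form
\begin{equation}
U=\sum_jV(\gamma_j),\quad
\frac{V'(\gamma)}{\gamma}\ \text{nondecreasing for }\gamma>0,
\label{cage}
\end{equation}
with $G_0=V''(0)$. The condition says that the cage stiffens under strain.
Examples are $G_0\gamma^2/2+\lambda\gamma^q$, with $q\ge4$ even and any
$\lambda>0$, and the potential of two opposed exponential repulsions,
\begin{equation}
V(\gamma)=\epsilon\,[\cosh(\gamma/\gamma_0)-1].
\label{cosh}
\end{equation}
The Gibbs measure of the cage model factorizes, as in cell theories of liquids
\cite{ljd}. The dynamics does not, since $D$ couples the cells and $V$ couples
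the Fourier modes.

\section{The two-point correlation function of the velocity field}\label{s:two}

Let $f$ be a real unit vector with $D^TDf=k^2f$ and $k>0$. At long wavelengths
$k$ is the wave number. The vector $g=Df/k$ is also a unit vector. We study the
spectrum
\begin{equation}
\Phi(k,\omega)=\int dt\,e^{-i\omega t}\av{f\!\cdot\!v(t)\,f\!\cdot\!v(0)}.
\end{equation}
Define
\begin{equation}
G=\frac{T}{\av{(g\cdot\gamma)^2}},\quad \tau=\frac\eta G,\quad
Q=\Omega^2=\frac{\eta^2k^2}{\rho G},
\label{G}
\end{equation}
with $\Omega>0$. In the cage model $G=T/\av{\gamma_j^2}$ for all modes.

We measure time in units of $\tau$, put $y=\gamma\sqrt{G/T}$, and write $\nabla$
for the gradient in $y$. The generator of Eq.~(\ref{eom}) is
$L=\mathcal A+\mathcal S$. The first-order operator $\mathcal A$ generates the
motion at $\eta=\infty$. It annihilates $H$ and is antisymmetric in $L^2(\mu)$.
The operator $\mathcal S=\nabla^2-\beta\nabla U\cdot\nabla$ is symmetric. The
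normalized velocity, strain and stress of the mode are
\begin{equation}
a=\sqrt{\beta\rho}\,f\cdot v,\qquad b=g\cdot y,\qquad r=\beta\,g\cdot\nabla U .
\end{equation}
The functions $a$ and $b$ are orthonormal. Integration by parts gives
$\av{r\psi}=\av{g\cdot\nabla\psi}$, and in particular $\av{rb}=1$. For the formal
adjoint $L^*=-\mathcal A+\mathcal S$, Eq.~(\ref{eom}) gives
\begin{equation}
L^*a=\Omega r,\qquad L^*b=-\Omega a-r.
\label{adj}
\end{equation}

For a harmonic $U$ one has $r=b$, and these equations close. In general they do
not. We measure the defect by a constant $\delta>0$ such that
\begin{equation}
|\av{(b-r)\psi}|^2\le\delta\,\|\nabla\psi\|^2
\label{delta}
\end{equation}
for all smooth $\psi(v,y)$ with bounded derivatives. Norms are those of
$L^2(\mu)$. Dual norms of this kind are a standard tool for Markov processes
\cite{klo}. Appendix~\ref{a:delta} shows that one can take
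\begin{equation}
\delta=\begin{cases}
1/5&\text{for every cage model},\\
G/G_0-1&\text{for every admissible }U,
\end{cases}
\label{values}
\end{equation}
with $\delta=0$ understood as a limit. The first value holds however strong the
anharmonicity is, and it takes the place of a small parameter.

For $\re z>0$, let $\psi=(z-L)^{-1}a$ and
\begin{equation}
C=\av{a\psi},\qquad B=\av{b\psi},\qquad Y=\av{r\psi}.
\end{equation}
Thus $C(z)$ is the Laplace transform of $\av{a(t)a(0)}$. The following
operations on $\psi$ are justified in Appendix~\ref{a:gen}. Pairing
$(z-L)\psi=a$ with $a$ and with $b$, we obtain
\begin{equation}
zC-\Omega Y=1,\qquad zB+\Omega C+Y=0.
\label{lin}
\end{equation}
Pairing it with $\bar\psi$ and using $\|\psi\|^2\ge|C|^2+|B|^2$, we obtain
\begin{align}
\|\nabla\psi\|^2&=\re C-\|\psi\|^2\re z\nonumber\\
&\le\re\big[\bar C(1-zC)-\bar z|B|^2\big]\nonumber\\
&=|Y|^2+\re\big[\overline{zB}\,(Y-B)\big].
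\label{energy}
\end{align}
The last line uses Eq.~(\ref{lin}) in the form
$\bar C(1-zC)=-\Omega\bar CY=(\overline{zB}+\bar Y)Y$.

Now apply Eq.~(\ref{delta}) to $\psi-Yb$. Since $\av{(b-r)b}=0$ and
$\|\nabla\psi-Yg\|^2=\|\nabla\psi\|^2-|Y|^2$, Eq.~(\ref{energy}) gives
\begin{equation}
|Y-B|^2\le\delta\,\re\big[\overline{zB}\,(Y-B)\big].
\label{key}
\end{equation}
If $B$ vanished, this would force $Y=0$, which contradicts Eq.~(\ref{lin}). We
may therefore define $\chi=(Y-B)/(zB)$. Solving Eq.~(\ref{lin}) with
$Y=(1+z\chi)B$, we arrive at the exact representation
\begin{equation}
C(z)=\frac{1+z+z\chi}{P+z\chi(z+Q)},\qquad |\chi|^2\le\delta\re\chi,
\label{rep}
\end{equation}
where $P=z^2+z+Q$. All the many-body effects not contained in $G$ are carried by
$\chi(z)$, which lies in the disc with diameter $[0,\delta]$.

The value $\chi=0$ gives the Maxwell function $C_M=(1+z)/P$, with the modulus
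$G$. Let
\begin{equation}
w=\frac{P}{z(z+Q)}=\frac1z+\frac z{z+Q}.
\end{equation}
For $\re z\ge0$ and $z\ne0$ we have $\re w>0$. The denominator in
Eq.~(\ref{rep}) equals $z(z+Q)(w+\chi)$, so it does not vanish there.
Subtraction gives
\begin{equation}
C-C_M=-\frac{Qz^2}{P^2}\,\frac{1}{\chi^{-1}+w^{-1}} .
\end{equation}
Because $\re\chi^{-1}\ge1/\delta$ and $\re w^{-1}>0$, we conclude that
\begin{equation}
|C-C_M|\le\delta\,Q\,|z|^2/|P|^2 .
\label{diff}
\end{equation}

In particular, $C$ is bounded in the right half-plane. Its real part is the
Poisson integral of the spectral measure. This measure therefore has a bounded
density, and $\Phi=(2T\tau/\rho)\re C(i\nu+0)$ with $\nu=\omega\tau$. Statements
about $\Phi$ are understood for almost every $\omega$. Since the disc is
compact, Eq.~(\ref{rep}) also holds for the boundary values. On the imaginary
axis $\re C_M=Q/|P|^2$, so Eq.~(\ref{diff}) becomes
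\begin{equation}
\Big|\frac{\Phi(k,\omega)}{\Phi_M(k,\omega)}-1\Big|\le\delta\,(\omega\tau)^2,
\label{line}
\end{equation}
where
\begin{equation}
\Phi_M=\frac{2T}{\eta k^2}\,\frac{Q^2}{(Q-\nu^2)^2+\nu^2}.
\end{equation}
It follows that $\Phi(k,0)=2T/(\eta k^2)$, which identifies $\eta$ as the exact
shear viscosity.

\section{The gap in momentum space}\label{s:gap}

As in simulations \cite{yang,hansen}, we identify a shear wave by a maximum of
the spectrum at nonzero frequency. A mode is \emph{nonpropagating} if
$\Phi(k,\omega)<\Phi(k,0)$ for all $\omega\neq0$. It is \emph{propagating} if
$\Phi(k,\omega)>\Phi(k,0)$ on an interval. In the harmonic model the threshold
is $Q=1/2$, while the two poles collide at $Q=1/4$. We use the spectral
definition because an interacting field has no preferred pair of poles.

Write $\phi(\nu)=\Phi(k,\omega)/\Phi(k,0)=Q\re C(i\nu+0)$. From
Eq.~(\ref{line}),
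\begin{equation}
\phi\le\frac{Q^2(1+\delta\nu^2)}{(Q-\nu^2)^2+\nu^2}.
\label{upper}
\end{equation}
The right side is less than one when $\nu\neq0$ and $\nu^2>\delta Q^2+2Q-1$.
Hence the mode is nonpropagating whenever
\begin{equation}
Q\le\frac1{1+\sqrt{1+\delta}}.
\label{below}
\end{equation}

For the converse, put $z=i\nu$ and $M=1+z+z\chi$. The denominator in
Eq.~(\ref{rep}) is $\mathcal N=(z+Q)M-Qz$. We have $QC-1=z(Q-M)/\mathcal N$ and
$\bar{\mathcal N}=Q\bar M+z(Q-\bar M)$. Using
$\re(z\bar M)=\nu^2(1+\re\chi)$, we find
\begin{equation}
\phi-1=\frac{\nu^2}{|\mathcal N|^2}
\big[Q^2(1+\re\chi)-|Q-M|^2\big].
\end{equation}
Here $\re\chi\ge0$ and $|Q-M|\le|Q-1|+(1+\delta)|\nu|$. Therefore, if $Q>1/2$,
\begin{equation}
\phi>1\quad\text{for}\quad 0<|\nu|<\frac{\min(2Q-1,\,1)}{1+\delta},
\label{above}
\end{equation}
and the mode is propagating. Its velocity autocorrelation must then change sign
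in time, since a nonnegative autocorrelation would give $\phi\le1$.

For the cage model we insert $\delta=1/5$. \emph{At every temperature and
volume, and for every $D$, all modes with $k\le k_-$ are nonpropagating and all
modes with $k>k_+$ are propagating, where}
\begin{equation}
k_+=\frac1\eta\sqrt{\frac{\rho G}{2}},\quad
\frac{k_-}{k_+}=\Big(\frac{2}{1+\sqrt{6/5}}\Big)^{1/2}>0.9769 .
\label{gap}
\end{equation}
From now on $k_g$ denotes any number in $[k_-,k_+]$. We do not prove that the
character of the modes changes only once inside this interval. However, for
$Q\le1/2$ Eq.~(\ref{upper}) gives
$\phi\le(1+\delta\nu^2)/(1+4\nu^4)\le1+\delta^2/16$. A side peak in this
interval can thus exceed the central value by at most $0.25\%$.

The modulus in Eq.~(\ref{gap}) is not the instantaneous modulus
$G_\infty=\av{V''}=\beta\av{V'^2}$. From $\av{\gamma V'}=T$ and the
Cauchy--Schwarz inequality, $G\le G_\infty$. For
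$V=G_0\gamma^2/2+\lambda\gamma^q$, scaling shows that
\begin{equation}
\lim_{T\to\infty}\frac{G_\infty}{G}
=\frac{q^2\,\Gamma(2-1/q)\,\Gamma(3/q)}{\Gamma(1/q)^2},
\end{equation}
which grows as $q/3$ for large $q$. The Maxwell--Frenkel estimate
$\sqrt{\rho G_\infty/2}/\eta$ is therefore an upper bound, and it can be too
large by an arbitrary factor. This is consistent with the finite gap of hard
spheres \cite{hs}, for which $G_\infty$ diverges.

The existence of the gap does not depend on the factorization of $\mu$. For any
admissible $U$ we may use $\delta=G/G_0-1$ in Eq.~(\ref{below}). The function
$G/(1+\sqrt{G/G_0})$ increases with $G$, and $G\ge G_0$. Hence all modes with
$k\le\sqrt{\rho G_0/2}/\eta$ are nonpropagating, while Eq.~(\ref{above}) still
holds. This covers, in any dimension, the nearest-neighbor energy
$U=\sum_{\av{ij}}V(\varphi_i-\varphi_j)$, with $\gamma=(-\Delta)^{1/2}\varphi$
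on fields of zero mean.

\section{Specific heat in liquids and its relation to the gap}\label{s:heat}

We return to the cage model with Debye's counting. Let
$\mathcal Z=\int d\gamma\,e^{-\beta V}$ and
\begin{equation}
c=\beta^2\partial_\beta^2\ln\mathcal Z=\beta^2\Var V>0 .
\end{equation}
The kinetic energy contributes $3/2$ to $c_V$, and the longitudinal potential
energy contributes $1/2$. In the thermodynamic limit,
\begin{equation}
c_V=2+2c .
\end{equation}
As $T\to0$, the variable $\gamma/\sqrt T$ becomes Gaussian with variance
$1/G_0$. Its moments, the moments of $\beta V$ and its entropy all converge, by
dominated convergence and the bound $V\ge G_0\gamma^2/2$. Thus $c\to1/2$ and
$G\to G_0$.

Condition (\ref{cage}) means that $V=F(\gamma^2)$ with $F$ convex and
increasing, so that $F^{-1}$ is concave. Integrating over the level sets of $V$,
\begin{equation}
\sqrt\beta\,\mathcal Z
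=2\int_0^\infty dt\,e^{-t}\big[\beta F^{-1}(t/\beta)\big]^{1/2}.
\end{equation}
The function $\beta F^{-1}(t/\beta)$ is jointly concave in $(\beta,t)$, so the
integrand is jointly log-concave. Marginals of log-concave functions are
log-concave \cite{prekopa}. Hence $\ln\mathcal Z+\frac12\ln\beta$ is concave in
$\beta$, that is, $c\le1/2$. We have shown that
\begin{equation}
2<c_V\le3,\qquad \lim_{T\to0}c_V=3 .
\label{range}
\end{equation}

The density of $\xi=\gamma/\sqrt T$ is proportional to $\exp[-F(T\xi^2)/T]$. For
$T_2>T_1$, the ratio of the density at $T_2$ to that at $T_1$ is nonincreasing
in $\xi^2$, because $F'$ is nondecreasing. Hence $\av{\xi^2}=1/G$ is
nonincreasing in $T$. The bounds $k_\pm$ are therefore nondecreasing in $T$
whenever $\eta$ is nonincreasing.

For the exponential cage (\ref{cosh}), put $x=\epsilon/T$. Then
$\mathcal Z=2\gamma_0e^xK_0(x)$, where $K_\alpha$ is the modified Bessel
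function. With $R=K_1(x)/K_0(x)=\av{\cosh(\gamma/\gamma_0)}$, Bessel's equation
gives
\begin{equation}
c_V=2+2xR+2x^2(1-R^2).
\label{bessel}
\end{equation}
The modulus that fixes the gap is given by
$T/G=\gamma_0^2\,\partial_\alpha^2\ln K_\alpha(x)|_{\alpha=0}$. The asymptotic
forms of $K_\alpha$ give $c_V\simeq3-T/(2\epsilon)$ at low temperature and
$c_V\simeq2+2/\ln(T/\epsilon)$ at high temperature.

The decrease between these limits is strict. Set $\epsilon=1$, so that
$c=dR/dT$ and $T^2c=1+TR-R^2$. Differentiating twice with respect to $T$,
\begin{equation}
T^2c''+(3T+2R)\,c'=-2c^2<0 .
\end{equation}
At every zero of $c'$ we thus have $c''<0$. If $c'(T_1)\ge0$ for some $T_1$,
then $c'>0$ on $(0,T_1)$. This would give $c(T_1)>1/2$, contrary to
Eq.~(\ref{range}). Hence $dc_V/dT<0$ at all temperatures.

We can now relate the heat capacity to the gap, for any cage potential. The
entropy $s=\ln\mathcal Z+\beta\av V$ of one strain variable satisfies
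$T\,ds/dT=c$. Its variance is $T/G$, and we write
\begin{equation}
s=\tfrac12\ln(2\pi eT/G)-\Theta .
\end{equation}
At fixed variance the entropy is largest for a Gaussian. Among symmetric
log-concave densities it is smallest for the uniform density, by Theorem~1 of
Madiman, Nayar and Tkocz \cite{mnt}. Therefore
\begin{equation}
0\le\Theta\le\tfrac12\ln(\pi e/6),
\end{equation}
and $\Theta\to0$ as $T\to0$. Since
$3-c_V=1-2c=T\,\partial_T(\ln G+2\Theta)$, we obtain
\begin{equation}
I(T)\equiv\int_0^T(3-c_V)\frac{dT'}{T'}=\ln\frac G{G_0}+2\Theta .
\end{equation}
Combining this with Eq.~(\ref{gap}),
\begin{equation}
0\le I(T)-\ln\frac{2\eta^2k_g^2}{\rho G_0}
\le\ln\frac{\pi e\,(1+\sqrt{6/5})}{12}<0.4 .
\end{equation}
Subtraction removes $G_0$ and any reference to zero temperature. \emph{For every
cage potential, every $\eta(T)$ and any two temperatures,}
\begin{equation}
\left|\int_{T_1}^{T_2}(3-c_V)\frac{dT}T
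-2\ln\frac{\eta(T_2)\,k_g(T_2)}{\eta(T_1)\,k_g(T_1)}\right|<0.4 .
\label{main}
\end{equation}
The bound does not grow with the interval, although both terms diverge as
$T_2\to\infty$ in the examples of Sec.~\ref{s:model}. Calorimetry and viscosity
thus determine the ratio of the gaps at two temperatures within a factor
$e^{0.2}<1.23$.

This result bears on the disagreement between Refs.~\cite{kry} and \cite{bryk}.
Changing $\eta$ rescales $k_g$ and leaves $c_V$ unchanged. In this class of
models, $c_V$ is therefore not a function of $k_g$ alone, and it stays above $2$
even when $k_-$ exceeds every wave number of the lattice. A relation independent
of the potential does exist, but it involves the growth of $\eta k_g$. It is
close in spirit to the entropy scaling observed in Ref.~\cite{khrapak}.

\section{Conclusions and perspectives}\label{s:end}

An additive noise acting on free phonons, as in Ref.~\cite{src}, gives neither a
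gap nor a heat capacity below the Debye value. A noise acting on the strain of a
stiffening field gives both the gap and the decrease of $c_V$. The gap is
controlled at arbitrary coupling, and it is set by the strain fluctuations
rather than by $G_\infty$. The heat capacity follows from a partition function
with no modes removed. The two are connected by Eq.~(\ref{main}), because the
same stiffening lowers the entropy and raises $G$.

The model has limitations. It is a lattice field theory with decoupled
polarizations, and its viscosity is a parameter. The operator $(-\Delta)^{1/2}$
used for Debye's counting is not of finite range, although the results of
Secs.~\ref{s:two} and \ref{s:gap} also hold when $D$ is a local difference
operator. The anharmonic results are classical, so the limit $T\to0$ is only a
reference state. Extending Eq.~(\ref{rep}) to quantum fields remains open.
Whether atomistic liquids obey Eq.~(\ref{main}) is also open. It could be tested
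along an isochore, since it contains only measurable quantities.

\appendix

\section{The generator of the stochastic dynamics}\label{a:gen}

By Eq.~(\ref{adm}), $LH\le\mathrm{const}\,(1+H)$, so the solutions of
Eq.~(\ref{eom}) do not explode. For $\psi\in C_c^\infty$, integration by parts
gives $\av{L\psi}=0$ and
\begin{equation}
-\re\av{\bar\psi L\psi}=\|\nabla\psi\|^2 .
\label{diss}
\end{equation}
For a well-posed martingale problem, the first identity implies that $\mu$ is
stationary (Theorem~4.9.17 of Ref.~\cite{ek}). The dynamics thus defines a
contraction semigroup on $L^2(\mu)$, whose generator extends $L$.

We show that $C_c^\infty$ is a core, by the cutoff argument used for the Kramers
operator \cite{hn}. It suffices to prove that $(1-L)C_c^\infty$ is dense. Let a
real $u\in L^2(\mu)$ be orthogonal to it. Then $(1-\mathcal S+\mathcal A)u=0$ as
a distribution. The fields $\partial/\partial y_j$ span the strain directions.
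Their commutators with the drift have velocity components proportional to the
columns of $D^TU''$. These span $\mathbb R^m$, since $D$ is injective and $U''$
is invertible. By H\"ormander's theorem \cite{hor}, $u$ is smooth.

Let $\zeta_\Lambda=\zeta(H/\Lambda)$, where $\zeta$ is smooth, equals one on
$[0,1]$ and vanishes on $[2,\infty)$. This function has compact support, and
$\mathcal A\zeta_\Lambda=0$. Pairing the equation for $u$ with
$\zeta_\Lambda^2u$ gives
\begin{equation}
\|\zeta_\Lambda u\|^2+\|\nabla(\zeta_\Lambda u)\|^2=\|u\nabla\zeta_\Lambda\|^2 .
\end{equation}
By Eq.~(\ref{adm}), $\nabla\zeta_\Lambda$ is bounded uniformly for
$\Lambda\ge1$. It is supported where $H\ge\Lambda$, so the right side tends to
zero. Hence $u=0$.

Consequently $\psi=(z-L)^{-1}a$ is a limit, in the graph norm, of functions
$\psi_l\in C_c^\infty$. By Eq.~(\ref{diss}), $\nabla\psi_l$ also converges in
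$L^2(\mu)$. The functions $a$, $b$ and $r$ belong to $L^2(\mu)$. The pairings
with Eq.~(\ref{adj}), the identity (\ref{diss}), and the inequality
(\ref{delta}) applied to $\psi_l-\av{r\psi_l}b$ all pass to the limit. This
justifies Eqs.~(\ref{lin})--(\ref{key}).

\section{The estimates of the anharmonicity constant}\label{a:delta}

In the cage model the $y_j$ are independent and have unit variance. Their common
density is $p(y)\propto e^{-W(t)}$, with $t=y^2/2$. The derivative
$W'(t)=V'(\gamma)/(G\gamma)$ is positive and nondecreasing. We use the Stein
kernel \cite{saumard}
\begin{equation}
\theta=\frac1{p(y)}\int_y^\infty y'p(y')\,dy'
=\int_0^\infty e^{W(t)-W(t+t')}dt' .
\end{equation}
It satisfies $\av{y\psi}=\av{\theta\,\partial_y\psi}$. In particular,
$\av\theta=1$ and $\av{y^4}=6\av{\theta t}$. Therefore
\begin{equation}
\av{(b-r)\psi}=\sum_jg_j\av{(\theta_j-1)\,\partial_j\psi}.
\end{equation}
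Since $\sum_jg_j^2=1$, the Cauchy--Schwarz inequality gives Eq.~(\ref{delta})
for any $\delta\ge\Var\theta$.

By the convexity of $W$, the kernel $\theta$ is nonincreasing in $t$. Also
$d\theta/dt=W'\theta-1\ge-1$, so $\theta+t$ is nondecreasing. Two oppositely
monotone functions of one variable have nonpositive covariance. Hence
\begin{equation}
\Var\theta\le-\operatorname{Cov}(\theta,t)=\frac{3-\av{y^4}}6 .
\end{equation}
The density $p$ is even and decreases with $|y|$, so it is a mixture of uniform
densities on intervals $[-\ell,\ell]$. Then $\av{y^2}=\mathbb E\ell^2/3=1$ and
$\av{y^4}=\mathbb E\ell^4/5\ge9/5$. We conclude that $\Var\theta\le1/5$. The
limiting square well attains this value.

For a general admissible $U$ we follow the argument of Ref.~\cite{cfp}. The
Hessian of $\beta U$ in $y$ is at least $1/\kappa$, where $\kappa=G/G_0$. At
fixed $v$, the Brascamp--Lieb inequality \cite{bl} bounds the variance of $\psi$
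by $\kappa$ times the mean of $|\nabla\psi|^2$. Since $b$ has zero mean and unit
variance at fixed $v$,
\begin{equation}
|\av{b\psi}|^2\le\kappa\|\nabla\psi\|^2 .
\end{equation}
The choice $\psi=b$ shows that $\kappa\ge1$. Let $Y=\av{r\psi}$ and
$d=\av{(b-r)\psi}$. Applying the inequality to $\psi+(\alpha-Y)b$, with $\alpha$
complex, gives
\begin{equation}
|d+\alpha|^2\le\kappa\big(\|\nabla\psi\|^2-|Y|^2+|\alpha|^2\big).
\end{equation}
For $\kappa>1$ we take $\alpha=d/(\kappa-1)$ and obtain
$|d|^2\le(\kappa-1)\|\nabla\psi\|^2$. The case $\kappa=1$ follows by replacing
$\kappa$ with a larger number and taking the limit. This completes the proof of
Eq.~(\ref{values}).

\end{document}
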